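# Four-dimensional surgery over surface groups by lifting a spin bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegenbarth and Repovš proved that surgery works for spin Poincaré 4-complexes with surface fundamental group and intersection form extended from the integers. We give a short proof. It uses no controlled topology, no homotopy classification, no assembly map and no computation of normal invariants. One application of obstruction theory to a spin bordism produces both the homotopy equivalence and the normal bordism.

## 1. Introduction

Manifolds are topological. Let $F$ be a closed oriented surface of positive genus, and put $\pi=\pi_1F$ and $\Lambda=\mathbb Z[\pi]$. A Poincaré complex is *spin* if it is oriented and $w_2=0$.

Let $X$ be an oriented Poincaré 4-complex with fundamental group $\pi$. Its intersection form $\lambda\colon\pi_2X\times\pi_2X\to\Lambda$ always has an infinite cyclic radical (see Section 4). We say that $\lambda$ is *extended from* a symmetric integer matrix $Q$ if there are $e_1,\dots,e_n\in\pi_2X$ which form a $\Lambda$-basis modulo the radical and satisfy $\lambda(e_i,e_j)=Q_{ij}$.

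This is the meaning of "extended from $\mathbb Z$" in [HR]. There the radical is split off by a degree one map $X\to F\times S^2$.

**Theorem** ([HR, Theorem 1.2]). *Let $X$ be a spin Poincaré 4-complex with fundamental group $\pi$ and intersection form extended from an integer matrix $Q$. Then every degree one normal map $f\colon M\to X$ with vanishing Wall obstruction is normally bordant to a homotopy equivalence.*

The domain of the homotopy equivalence will be $N=(F\times S^2)\# N_Q$, where $N_Q$ is simply connected with intersection form $Q$.

The analogue for free groups is due to Krushkal and Lee [KL]. For genus at least two, the disc embedding theorem is not available. Indeed, a recent preprint [O] asserts that no group containing a nonabelian free group is good.

### Previous proofs

The proof in [HR] has three ingredients:

1. a homotopy classification theorem giving $X\simeq N$, based on [CHR];
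2. injectivity of the $L$-theory assembly map for $\pi$, from Cappell's Mayer–Vietoris sequence [C];
3. the controlled surgery sequence of Pedersen, Quinn and Ranicki [PQR].

The simplest alternative I know combines (1) with Khan's theorem [Kh, Theorem 4.1], which refines an argument of Wall. That route still needs (1) and (2). It replaces (3) by Sullivan's description of normal invariants, the characteristic class formula for the surgery obstruction, and the formula of Cochran–Habegger and Kirby–Taylor for the normal invariant of a pinch map [CH, KT2].

### What is new

The proof below uses none of (1)–(3), and none of the substitutes for (3). It rests on the following observation (Lemma 1).

> A spin bordism from $M$ to $N$ over the Postnikov 2-type of $X$ can be made cohomologically 3-dimensional relative to $M$. It then lifts to a normal bordism over $X$.

So no map $N\to X$ has to be constructed in advance, and no normal invariant has to be corrected afterwards. It remains only to compare cup products, signatures and one Arf invariant. We show that this Arf invariant vanishes by a Mayer–Vietoris argument in ordinary mod 2 cohomology (Lemma 4).

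Working over the 2-type is Kreck's idea [Kr]. Hambleton, Kreck and Teichner [HKT] computed closely related bordism groups in order to classify manifolds up to $s$-cobordism, and Lemmas 2 and 3 are calculations of that kind. They, like Davis [D], control the Arf invariant through the assembly map. The idea of cutting a covering space twice, used in Lemma 4, goes back to work of Novikov and Rokhlin on higher signatures.

### Standard facts used

We use basic algebraic topology, general position and transversality [KS, FQ], and the following four facts. Write $\Omega_*$ for topological spin bordism and $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

**(A)** Every even unimodular symmetric integer matrix $Q$ is the intersection form of a closed simply connected spin 4-manifold $N_Q$ [F]. This is used only to define $N$, as in the earlier proofs.

**(B)** Surgery below the middle dimension makes a degree one normal map $M\to X$ 2-connected. The form $\lambda_M$ is then the orthogonal sum of $\lambda_X$ and the form on the surgery kernel. Vanishing of the Wall obstruction means that the kernel is stably hyperbolic. In that case, after adding copies of $S^2\times S^2$ by further surgeries, $\lambda_M\cong\lambda_X\oplus(H^{\oplus k}\otimes\Lambda)$ [W, Chapters 1, 2 and 5].

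**(C)** The space $B\mathrm{TopSpin}$ is 3-connected, and
$$\Omega_0,\dots,\Omega_4=\mathbb Z,\ \mathbb Z/2,\ \mathbb Z/2,\ 0,\ \mathbb Z.$$
The Arf invariant detects $\Omega_2$ and the signature detects $\Omega_4$ [KS, KT1]. In the Atiyah–Hirzebruch spectral sequence, $d^2\colon E^2_{4,1}\to E^2_{2,2}$ is dual to $Sq^2$, and $d^2\colon E^2_{4,0}\to E^2_{2,1}$ is reduction mod 2 followed by the dual of $Sq^2$ [T].

**(D)** Let $\Sigma$ be a closed surface with spin structure $\tau$. For $z\in H^1(\Sigma;\mathbb Z/2)$ put
$$q(z)=\operatorname{Arf}(\tau+z)-\operatorname{Arf}(\tau).$$
Then $q(y+z)=q(y)+q(z)+y\cdot z$, and $\operatorname{Arf}(\tau)=0$ if and only if $\sum_z(-1)^{q(z)}>0$ [A, J].

## 2. Lifting a bordism

A map is *3-connected* if it is bijective on $\pi_i$ for $i\le2$ and surjective on $\pi_3$.

**Lemma 1.** *Let $p\colon X\to P$ be 3-connected. Let $f\colon M^4\to X$, $b\colon\nu_M\cong f^*\xi$ be a normal map, where $\xi$ is a spin bundle, and give $M$ the spin structure induced by $b$. Let $N$ be a closed connected spin 4-manifold, and let $p_N\colon N\to P$ be an isomorphism on $\pi_1$.*

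*If $[M,pf]=[N,p_N]$ in $\Omega_4(P)$, then $(f,b)$ is normally bordant to a map $h\colon N\to X$ with $ph\simeq p_N$.*

*Proof.* Let $W$ be a spin bordism over $P$ from $M$ to $N$. By finitely many surgeries on 0-spheres and circles in its interior, make $W$ connected and $\pi_1W\to\pi_1P$ an isomorphism. Then $\pi_1N\to\pi_1W$ is an isomorphism. For every local coefficient system $A$, duality gives
$$H^j(W,M;A)\cong H_{5-j}(W,N;A)=0\qquad(j\ge4).\tag{2.1}$$

Put $B=P\times B\mathrm{TopSpin}$. The map $(p,\xi)\colon X\to B$ is 3-connected by (C). Regard it as an inclusion. The map $W\to P$ and the normal bundle of $W$ define a map $W\to B$, whose restriction to $M$ is identified by $b$ with $(p,\xi)f$.

The obstructions to deforming this map into $X$, relative to $M$, lie in $H^j(W,M;\pi_j(B,X))$. They vanish for $j\le3$ by connectivity and for $j\ge4$ by (2.1).

The deformation gives a map $\Phi\colon W\to X$ extending $f$, and an isomorphism $\nu_W\cong\Phi^*\xi$ extending $b$. This is a normal bordism. Since $p\Phi$ is homotopic to the given map $W\to P$, we may take $h=\Phi|_N$. ∎

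## 3. Bordism over the 2-type

Let $G=\mathbb Z\oplus\Lambda^n$, where $\pi$ acts trivially on $\mathbb Z$. The group $\pi$ permutes the obvious $\mathbb Z$-basis $I$ of $G$. Let $K=K(G,2)$ be the weak product of copies of $\mathbb{CP}^\infty$ indexed by $I$, and put
$$P=\widetilde F\times_\pi K.$$
This is a bundle over $F$ with fibre $K$ and a section. Lifts of a map $Y\to F$ to $P$ are classified by $H^2(Y;G)$, by pulling back a tautological class
$$x=(u,a_1,\dots,a_n)\in H^2(P;G),\qquad u\in H^2(P;\mathbb Z),\quad a_i\in H^2(P;\Lambda).$$

Let $c\in H^2(F;\mathbb Z)$ be the orientation class. We use the same letters for pulled-back classes. For an oriented Poincaré 4-complex $Y$ with a map to $P$, define
$$d(Y)=\langle u\cup c,[Y]\rangle\in\mathbb Z,\qquad s(Y)=\langle x\cup x,[Y]\rangle\in(G\otimes_{\mathbb Z}G)_\pi,$$
where the subscript denotes coinvariants. Both depend only on the image of $[Y]$ in $H_4(P;\mathbb Z)$.

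For a closed spin 4-manifold $Y$ over $F$, let $\operatorname{Arf}(Y)$ be the Arf invariant of the transverse preimage of a point, with its induced spin structure.

**Lemma 2.** *An element of $\Omega_4(P)$ is zero if its signature, $\operatorname{Arf}$, $d$ and $s$ vanish.*

*Proof.* The section gives $\Omega_4(P)=\Omega_4(F)\oplus\Omega_4(P,F)$. Since $\Omega_3=0$, we have $\Omega_4(F)=\Omega_4\oplus\Omega_2$, which is detected by the signature and $\operatorname{Arf}$. We must show that $d$ and $s$ detect $\Omega_4(P,F)$.

First consider the fibre. Its homology is free and concentrated in even degrees. Evaluating $x\cup x$ identifies $H_4(K)$ with the symmetric tensors in $G\otimes G$. The dual of $Sq^2$ sends such a tensor to its diagonal mod 2, so both differentials in (C) are onto. Hence $\widetilde\Omega_2(K)=G$ and $\widetilde\Omega_3(K)=0$, and $\widetilde\Omega_4(K)$ is the group of symmetric tensors with even diagonal.

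The last group has the basis $i\otimes j+j\otimes i$, indexed by unordered pairs from $I$, with $i=j$ allowed. This basis is permuted by $\pi$. The group $(G\otimes G)_\pi$ is free abelian on the orbits of ordered pairs, and different orbits of our basis have nonzero images in it with disjoint supports. Therefore
$$s\colon\widetilde\Omega_4(K)_\pi\to(G\otimes G)_\pi\quad\text{is injective.}\tag{3.1}$$

The spectral sequence $H_i(F;\widetilde\Omega_j(K))\Rightarrow\Omega_{i+j}(P,F)$ now gives an exact sequence
$$\widetilde\Omega_4(K)_\pi\longrightarrow\Omega_4(P,F)\longrightarrow H_2(F;G)=G^\pi=\mathbb Z.$$
The second map intersects a cycle with a fibre and evaluates $u$, so it is $d$. Together with (3.1), this proves the lemma. ∎

## 4. Mapping to the 2-type

**Lemma 3.** *Let $Y$ be a spin Poincaré 4-complex and let $\varphi\colon Y\to F$ be an isomorphism on $\pi_1$. Suppose that the intersection form of $Y$ is extended from the $n\times n$ matrix $Q$. Then:*

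1. *$Q$ is even and unimodular, and $\operatorname{sign}Y=\operatorname{sign}Q$.*
2. *The map $\varphi$ has a 3-connected lift $p_Y\colon Y\to P$ for which $d(Y)=1$ and $s(Y)$ depends only on $Q$.*

*Proof.* Since $F$ is aspherical and 2-dimensional, for every $\Lambda$-module $A$ there is an exact sequence
$$0\to H^2(F;A)\to H^2(Y;A)\to\operatorname{Hom}_\Lambda(\pi_2Y,A)\to0.\tag{4.1}$$

For $A=\Lambda$, Poincaré duality identifies the surjection with the adjoint of $\lambda$. So the radical is $H^2(F;\Lambda)\cong\mathbb Z$, with trivial action. The augmentation $\varepsilon\colon\Lambda\to\mathbb Z$ induces an isomorphism $H^2(F;\Lambda)\to H^2(F;\mathbb Z)$. Hence the radical has a generator $r$ whose image in $H_2(Y;\mathbb Z)$ is dual to $c$. By hypothesis,
$$\pi_2Y=\mathbb Zr\oplus\Lambda e_1\oplus\dots\oplus\Lambda e_n.\tag{4.2}$$
Surjectivity of the adjoint gives a one-sided inverse of $Q$ over $\Lambda$. Applying $\varepsilon$ shows that $Q$ is unimodular.

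Let $a_i\in H^2(Y;\Lambda)$ be Poincaré dual to $e_i$. By (4.1), choose $u\in H^2(Y;\mathbb Z)$ with $u(r)=1$ and $u(e_i)=0$. Then $u\cdot c=1$ and $c\cdot c=0$. Since $Y$ is spin, $u\cdot u$ is even, so we can arrange $u\cdot u=0$ by subtracting a multiple of $c$. This does not change $u$ on $\pi_2Y$.

The integral classes $u,c,\varepsilon a_1,\dots,\varepsilon a_n$ have intersection matrix $H\oplus Q$. In particular, $Q$ is even. By (4.1) and (4.2) we have $b_2(Y)=n+2$, so $\operatorname{sign}Y=\operatorname{sign}Q$.

Let $p_Y$ be the lift classified by $(u,a_1,\dots,a_n)$. It is an isomorphism on $\pi_1$. On $\pi_2$ it has matrix $(1)\oplus Q$, so it is an isomorphism there too. As $\pi_3P=0$, it is 3-connected.

Finally, $d(Y)=u\cdot c=1$, and the components of $s(Y)$ are
$$u\cdot u=0,\qquad u\cdot a_i=a_i\cdot u=u(e_i)=0,\qquad a_i\cdot a_j=Q_{ij}\,[1\otimes1]\in(\Lambda\otimes\Lambda)_\pi.$$
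These depend only on $Q$. ∎

## 5. The Arf invariant

**Lemma 4.** *If $Y$ in Lemma 3 is a closed manifold, then $\operatorname{Arf}(Y)=0$ for every spin structure.*

*Proof.* Let $E$ be the universal cover of $Y$.

**Step 1: move the classes $e_i$ into a fibre.** Represent the $e_i$ by connected immersed surfaces $S_i$ in $E$ whose projections to $Y$ are in general position. For $g\ne1$ in $\pi$ we have $S_i\cdot gS_j=0$, since $\lambda(e_i,e_j)\in\mathbb Z$.

If $S_i$ meets such a $gS_j$, choose two intersection points of opposite signs. Join them by an arc in $gS_j$ whose projection is embedded and avoids the other double points. Remove both intersections by adding a thin tube to $S_i$ along this arc, and change the translates of $S_i$ in the same way. This preserves the homology classes and reduces the number of double points in $Y$ by two.

After finitely many steps, $S=\bigcup S_i$ is disjoint from its nontrivial translates. Its image in $Y$ then lifts to $E$, so $\varphi$ is null-homotopic on that image. After a homotopy, assume that $\varphi$ is constant there and transverse to some other point of $F$.

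**Step 2: cut $E$ twice.** From now on, coefficients are $\mathbb Z/2$. Lift $\varphi$ to a proper map $\psi\colon E\to\widetilde F\cong\mathbb R^2$, and let $\Sigma_+$ be a transverse fibre. Since $H_1(E)=0$, there is a closed disc $D\subset\widetilde F$ such that

- $\psi^{-1}(D)$ contains $\Sigma_+$ and a cycle representing $r$;
- the map $H_1(\Sigma_+)\to H_1(\psi^{-1}(D))$ is zero.

Choose a translate $gD$ disjoint from $D$, and put $\Sigma_-=g\Sigma_+$. Choose a properly embedded line $\ell$ which separates $D$ from $gD$ and misses the discrete set $\psi(\pi\cdot S)$. Perturb $\psi$ near $\psi^{-1}(\ell)$ so that it is transverse to $\ell$ and to a point $o\in\ell$.

Put $V=\psi^{-1}(\ell)$ and $\Sigma=\psi^{-1}(o)$. The two half-planes bounded by $\ell$, and the two rays of $\ell$ starting at $o$, give decompositions
$$E=E_+\cup_VE_-,\qquad V=V_+\cup_\Sigma V_-,$$
with $\Sigma_\pm\subset E_\pm$. The transverse preimage of an arc is a spin bordism in $E_\pm$ from $\Sigma$ to $\Sigma_\pm$. In particular, $\operatorname{Arf}(\Sigma)=\operatorname{Arf}(Y)$.

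**Step 3: four subspaces on which $q$ vanishes.** Let $U=H^1(\Sigma)$, with the quadratic form $q$ of (D). Define
$$J_\pm=\operatorname{im}\big(H^1_c(V_\pm)\to U\big),\qquad L_\pm=\operatorname{im}\big(H^1(E_\pm)\to U\big).$$

By bordism invariance of the Arf invariant, $q(z)=0$ whenever $z$ extends over a compact spin bordism from $\Sigma$ to a surface on which the extension vanishes. A compactly supported class on $V_\pm$ vanishes on a fibre far out along the ray. A class in $H^1(E_\pm)$ vanishes on $\Sigma_\pm$, by the choice of $D$. So $q$ vanishes on all four subspaces.

Put $J=J_++J_-$. We claim that
$$J^\perp=\operatorname{im}\big(H^1(V)\to U\big)=L_++L_-.\tag{5.1}$$

Poincaré duality identifies $J_\pm$ with the kernel of $H_1(\Sigma)\to H_1(V_\pm)$. Hence $J_\pm^\perp$ consists of the classes which extend over $V_\pm$. The first equality follows from the Mayer–Vietoris sequence of $V$.

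By (4.2) and the choice of $\ell$, the group $H_2(E)$ is spanned by cycles lying in $E_+$ or in $E_-$. So $H^2(E)\to H^2(E_+)\oplus H^2(E_-)$ is injective. By Mayer–Vietoris, $H^1(E_+)\oplus H^1(E_-)\to H^1(V)$ is onto. This gives the second equality.

**Step 4: count.** For a subspace $T\subset U$, put $\gamma(T)=\sum_{z\in T}(-1)^{q(z)}$. If $T=T_++T_-$ and $q$ vanishes on both summands, then
$$|T_+\cap T_-|\,\gamma(T)=\sum_{y\in T_+}\sum_{z\in T_-}(-1)^{y\cdot z}=|T_+\cap T_-^\perp|\,|T_-|>0.$$
Thus $\gamma(J)>0$, and $\gamma(J^\perp)>0$ by (5.1). Finally,
$$\gamma(J)\gamma(U)=\sum_{y\in J}\sum_{z\in U}(-1)^{q(y)+q(y+z)}=\sum_{z\in U}(-1)^{q(z)}\sum_{y\in J}(-1)^{y\cdot z}=|J|\,\gamma(J^\perp).$$
Hence $\gamma(U)>0$, and $\operatorname{Arf}(\Sigma)=0$ by (D). ∎

## 6. Proof of the theorem

Choose $\varphi\colon X\to F$ inducing the identification of fundamental groups. The target bundle $\xi$ of the normal map reduces the Spivak fibration of $X$, so it is spin. Choose a spin structure on $\xi$.

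By (B), after a normal bordism we may assume that $f$ is an isomorphism on $\pi_1$ and that the form of $M$ is extended from $Q\oplus H^{\oplus k}$. Give $M$ the spin structure induced from $\xi$.

By Lemma 3 and (A), we can form the spin manifold $N=(F\times S^2)\#N_Q$. It has an obvious map to $F$. Its form is extended from $Q$, with the $e_i$ taken to be a basis of $H_2(N_Q)$. Let $p_X\colon X\to P$ and $p_N\colon N\to P$ be the maps given by Lemma 3.

Compare $(M,p_Xf)$ with $(N,p_N)$.

- Both have signature $\operatorname{sign}Q$, by Lemma 3(1).
- Both have Arf invariant zero, by Lemma 4.
- Both have the same $d$ and $s$ as $(X,p_X)$. For $M$ this holds because $f$ has degree one, and for $N$ it is Lemma 3(2).

By Lemma 2 they are spin bordant over $P$. By Lemma 1, $f$ is normally bordant to a map $h\colon N\to X$ with $p_Xh\simeq p_N$.

Since $p_X$ and $p_N$ are 3-connected, $h$ is an isomorphism on $\pi_1$ and $\pi_2$. Also $H^0(\pi;\Lambda)=H^1(\pi;\Lambda)=0$, so by duality the universal covers of $N$ and $X$ have no homology above degree two. By the theorems of Hurewicz and Whitehead, $h$ is a homotopy equivalence. ∎

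**Remark.** Suppose that $f$ is a smooth normal map and that $N_Q$ can be chosen smooth, for example when $Q$ is hyperbolic. Then the same proof, with smooth spin bordism, gives a smooth normal bordism to a homotopy equivalence. In that case it uses no part of Freedman's theory.
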